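\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\lcm}{lcm}

\title[The second-order term for disjoint residue classes]
{On the second-order term in the gcd problem for disjoint residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\Gamma(k)$ be the least value of $\max_{i<j}\gcd(m_i,m_j)$ over all
  families of $k$ pairwise disjoint residue classes $a_i\pmod{m_i}$, and let
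  $L(k)=\exp(\sqrt{\log k\log\log k})$. We show that, for all large $k$,
  \[
    kL(k)^{-1+o(1)}\leq k-\Gamma(k)\leq kL(k)^{-1/40}.
  \]
  Thus Z.-W. Sun's conjecture $\Gamma(k)=k$ fails, and the size of the failure
  is determined up to the constant in the exponent. The upper bound combines a
  greedy choice of divisors of the moduli with an incidence estimate and
  truncated Ramanujan expansions. The lower bound is a construction.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in number theory turn on the pairwise gcds of a set of integers.
Examples are the GCD sums of Aistleitner, Berkes and Seip~\cite{abs}, the GCD
graphs of Koukoulopoulos and Maynard~\cite{km}, and the extremal problem of
Green and Walker~\cite{gw}. Here the integers are the moduli of disjoint residue
classes. The link is the Chinese remainder theorem, according to which
\begin{equation}\label{eq:crt}
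  (a+m\ZZ)\cap(a'+m'\ZZ)=\emptyset
  \quad\Longleftrightarrow\quad
  \gcd(m,m')\nmid a-a'.
\end{equation}

For $k\geq2$, let $\Gamma(k)$ be the minimum of $\max_{i<j}\gcd(m_i,m_j)$ over
all families of $k$ pairwise disjoint classes $a_i\pmod{m_i}$. The classes
modulo $k$ show that $\Gamma(k)\leq k$, and Z.-W. Sun~\cite{sun} conjectured
that equality always holds. This was confirmed for $k\leq20$ by
O'Bryant~\cite{obryant}. Sun stated the conjecture more generally for cosets of
subgroups of finite index. In that setting Zhu~\cite{zhu} settled $k=3,4$, and a
recent preprint of Voskresenskii~\cite{vosk} reports a counterexample in a
nonabelian group of order $432$. For the integers and large $k$, Fornal and
Y.-C. Sun~\cite{fs} proved that
\[
  \Gamma(k)\gg k\exp\!\left(-(2+o(1))\sqrt{\frac{\log k}{\log\log k}}\right).
\]

We estimate the difference $k-\Gamma(k)$ from both sides. Put
\[
  L(x)=\exp\!\left(\sqrt{\log x\log\log x}\right).
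\]

\begin{thm}\label{thm:main}
  Let $k$ be sufficiently large.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item Any $k$ pairwise disjoint residue classes $a_i\pmod{m_i}$ satisfy
    \[
      \max_{1\leq i<j\leq k}\gcd(m_i,m_j)\geq k-kL(k)^{-1/40}.
    \]
    \item There are $k$ pairwise disjoint residue classes $a_i\pmod{m_i}$ with
    \[
      \max_{1\leq i<j\leq k}\gcd(m_i,m_j)\leq k-kL(k)^{-1+o(1)}.
    \]
  \end{enumerate}
\end{thm}

So Sun's conjecture has the correct main term but is false for every large $k$.
Its relative error is smaller than every negative power of $\log k$ and larger
than every negative power of $k$.

Let us outline the argument. Suppose that all the gcds are at most $d$. For (i),
we enlarge almost every class to a class whose modulus, called its \emph{core},
is at most $d$. As in~\cite{fs}, a gcd sum over the intersecting pairs of
enlarged classes is at least the square of the number of classes. The diagonal
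contributes at most $dk$, so the task is to choose the cores in a way that makes
the other terms negligible. We start with the small prime factors of a modulus,
and adjoin a large prime only when many members of the family inside one residue
class share it. The cores then lie in a sparse set of integers.

If two enlarged classes meet, then the original classes are separated by a prime
missing from one of the two cores. We bound the contribution of these primes
using a structural lemma (Lemma~\ref{lem:key}) and an incidence estimate. One
configuration escapes this bound: classes with small cores may be separated by
very large primes, as the points of a projective plane are joined by lines.
Such classes save more on the diagonal than they cost off it.

For (ii), we first remove a few classes from a partition of $\ZZ$, leaving holes
indexed by the points of a grid of high dimension. We then insert one new class
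for each axis-parallel line of the grid. There are many more lines than points,
and this gives a counterexample. We place many copies of it in residue classes
whose moduli are nearly equal but have small gcds.

The function $L$ is familiar from a problem of Erd\H{o}s and Stein, which asks
for the maximal number $f(x)$ of disjoint classes with distinct moduli up to
$x$. After the work of Erd\H{o}s and Szemer\'edi~\cite{es}, Croot~\cite{croot}
and Chen~\cite{chen}, de la Bret\`eche, Ford and Vandehey~\cite{bfv} obtained
\begin{equation}\label{eq:bfv}
  xL(x)^{-1+o(1)}\leq f(x)\leq xL(x)^{-\sqrt3/2+o(1)}.
\end{equation}
A preprint of Ho, discussed in~\cite{fs}, shows that the lower bound is sharp.
We borrow two ideas from~\cite{es,croot,bfv}. One is to select popular primes
inside a residue class and to play them off against the scarcity of smooth
numbers. The other is to build disjoint classes from a chain of primes, in which
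the residue modulo each prime names the next one. Theorem~\ref{thm:main} and
\eqref{eq:bfv} show at once that the two problems have the same scale.

\begin{cor}
  For all sufficiently large $k$,
  \[
    \log\frac{k}{k-\Gamma(k)}\asymp\log\frac{k}{f(k)}
    \asymp\sqrt{\log k\log\log k}.
  \]
\end{cor}

We do not determine the constant in the exponent. The value $1/40$ has not been
optimized, and we do not know whether (ii) is sharp.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to two propositions.
The cores are defined in Section~\ref{sec:cores}, and the structural lemma is
proved in Section~\ref{sec:structure}. Section~\ref{sec:fourier} completes the
proof of the first proposition. Section~\ref{sec:construction} proves the second
and can be read independently. The only outside results needed are standard
estimates for primes and for the divisor function $\tau$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

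For an integer $d\geq1$, let $F(d)$ be the largest size of a family of pairwise
disjoint residue classes in which the moduli of any two members have gcd at most
$d$. Put $Q=\lcm(1,\ldots,d)$. Replacing each modulus $m$ by $\gcd(m,Q)$ changes
none of the pairwise gcds, so by \eqref{eq:crt} it preserves disjointness. We
may therefore assume that all moduli divide $Q$. In particular $F(d)$ is finite,
and clearly $F(d)\geq d$.

\begin{prop}\label{prop:upper}
  For all sufficiently large $d$, we have $F(d)\leq d+dL(d)^{-1/40}$.
\end{prop}

\begin{prop}\label{prop:lower}
  As $d\to\infty$, we have $F(d)\geq d+dL(d)^{-1+o(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
  Propositions~\ref{prop:upper} and~\ref{prop:lower}]
  Let $d=\Gamma(k)$. Then $d\leq k\leq F(d)$, so $d\to\infty$ with $k$. Since
  $xL(x)^{-1/40}$ is eventually increasing, Proposition~\ref{prop:upper} gives
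  $k\leq d+kL(k)^{-1/40}$. This is (i).

  For (ii), fix $\varepsilon>0$ and take
  $d=\lfloor k-kL(k)^{-1-\varepsilon}\rfloor$. For large $k$,
  Proposition~\ref{prop:lower} gives
  $F(d)\geq d+kL(k)^{-1-\varepsilon/2}\geq k$. Hence $\Gamma(k)\leq d$.
\end{proof}

The following notation is used in
Sections~\ref{sec:cores}--\ref{sec:fourier}. Let $d$ be large and $L=L(d)$. Let
$\mathcal A$ be an extremal family of size $k=F(d)$. We write its members as
$x=a_x\pmod{m_x}$, with $m_x\mid Q$. Put
\[
  M=d\max_{1\leq D\leq d}\frac{F(D)}{D},
\]
so that $d\leq k\leq M$. We will show at the end that $M\ll d$. Implied
constants are absolute, and $o(1)$ tends to zero as $d\to\infty$, uniformly in
all other parameters, including $M$.

We use two facts repeatedly.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} An integer larger than $d$ divides $m_x$ for at most one
  $x\in\mathcal A$.
  \item\label{F2} A class $a\pmod g$ with $g\leq d$ contains at most $M/g$
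  members of $\mathcal A$.
\end{enumerate}
The first is the gcd condition. For the second, the map $z\mapsto(z-a)/g$ sends
these members to disjoint classes with pairwise gcds at most
$\lfloor d/g\rfloor$.

\section{A sieve-theoretic choice of cores}\label{sec:cores}

The boundary between small and large primes has to depend on how many divisors a
modulus has. For $i\geq0$, let $Z_i=L^{2^i/6}$, and let $s_i(x)$ be the largest
divisor of $m_x$ with no prime factor exceeding $Z_i$. The \emph{level} of $x$
is the least $i$ such that
\[
  s_i(x)>d\qquad\text{or}\qquad\tau(s_i(x))\leq Z_i^{1/100}.
\]
If $x$ has level $i\geq1$, then
\begin{equation}\label{eq:previous-level}
  s_{i-1}(x)\leq d\qquad\text{and}\qquad\tau(s_{i-1}(x))>Z_i^{1/200}.
\end{equation}
By the divisor bound, $Z_i\leq d^{o(1)}$ for every level that occurs.

We treat the levels separately. Fix a level $i$ that occurs, and write $Z=Z_i$.
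Since $Z\geq L^{1/6}$, both $(\log d)^{O(1)}$ and $2^{\log d/\log Z}$ are
$Z^{o(1)}$. Define
\[
  \mathcal B=
  \begin{cases}
    \{n:n\text{ has no prime factor exceeding }Z^2\},&i=0,\\
    \{n:\tau(n)>Z^{1/200}\},&i\geq1.
  \end{cases}
\]

\begin{lem}\label{lem:thin}
  We have
  \[
    \sum_{\substack{n\in\mathcal B\\ d^{1/5}<n\leq d^2}}\frac1n\leq Z^{-5/3}.
  \]
\end{lem}

\begin{proof}
  For $i\geq1$, the sum is at most
  \[
    Z^{-2}\sum_{n\leq d^2}\frac{\tau(n)^{400}}{n}\leq Z^{-2}(\log d)^{O(1)}.
  \]
  For $i=0$, put $Y=Z^2=L^{1/3}$ and define $\sigma=o(1)$ by
  $Y^\sigma=(\log d)^{0.49}$. Rankin's trick bounds the sum by
  \[
    d^{-\sigma/5}\prod_{p\leq Y}(1-p^{\sigma-1})^{-1}
    \leq L^{-0.294}\exp\bigl(O(Y^\sigma\log\log Y)\bigr)
    =Z^{-1.764+o(1)}.\qedhere
  \]
\end{proof}

We first delete every $x$ of level $i$ with $s_i(x)>d$. For such an $x$, start
from $1$ if $i=0$ and from $s_{i-1}(x)$ otherwise, and multiply by the remaining
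prime factors of $s_i(x)$ one at a time. This produces a divisor of $m_x$ in
$\mathcal B\cap(d,dZ]$. By \ref{F1} and Lemma~\ref{lem:thin}, at most
$dZ^{-2/3}$ classes are deleted here.

Each remaining class of level $i$ receives the initial \emph{core} $c_x=s_i(x)$.
A prime $p$ is \emph{outer} for $x$ if $p\mid m_x$ and $p\nmid c_x$. We say that
$x$ \emph{lies over} $(a,g)$ if $g\mid c_x$ and $a_x\equiv a\pmod g$. We enlarge
the cores by repeating the following step for as long as possible.

\begin{quote}
  Choose a class $a\pmod g$ and a prime $p\leq d/g$ such that at least
  $Z^{-1/3}M/g$ of the remaining classes of level $i$ lie over $(a,g)$ and have
  $p$ as an outer prime. For each such class $x$, replace $c_x$ by
  $c_xp^{v_p(m_x)}$ if this number is at most $d$, and delete $x$ otherwise.
\end{quote}

We call this a step $(a,g,p)$. Each step reduces the number of pairs consisting
of a remaining class and one of its outer primes, so the procedure ends. At all
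times $c_x\leq d$, $\gcd(c_x,m_x/c_x)=1$, and every outer prime exceeds $Z$. At
the end, whenever $gp\leq d$,
\begin{equation}\label{eq:unpopular}
  \#\{x\text{ of level }i:x\text{ lies over }(a,g),\ p\text{ is outer for }x\}
  <Z^{-1/3}\frac Mg.
\end{equation}

In sums over steps, a triple is counted as often as it is used.

\begin{lem}\label{lem:steps}
  For every class $b\pmod h$ with $h\leq d$,
  \[
    \sum_{\substack{\text{steps }(a,g,p)\\ h\mid g,\ a\equiv b\ (\mathrm{mod}\ h)}}
    \frac hg\leq Z^{1/3}\log d.
  \]
\end{lem}

\begin{proof}
  A step in the sum involves at least $Z^{-1/3}M/g$ classes, all contained in
  $b\pmod h$. By \ref{F2}, at most $M/h$ classes are available. Each takes part
  in at most $1+\log d/\log Z\leq\log d$ steps.
\end{proof}

Let $\mathcal N$ be the set of all values taken by cores of level $i$ at any
time. A core has at most $\log d/\log Z$ prime factors exceeding $Z$, counted
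with multiplicity. Hence
\begin{equation}\label{eq:tau}
  \tau(c)\leq\Lambda:=Z^{1/100}2^{\log d/\log Z}=Z^{1/100+o(1)}
  \qquad(c\in\mathcal N).
\end{equation}

\begin{lem}\label{lem:sparse}
  We have
  \[
    \sum_{\substack{c\in\mathcal N\\ c>d^{1/5}}}\frac1c\leq Z^{-5/3+o(1)}
    \qquad\text{and}\qquad
    |\mathcal N|\leq dZ^{-5/3+o(1)}.
  \]
\end{lem}

\begin{proof}
  Lemma~\ref{lem:thin} handles the cores in $\mathcal B$. If $i\geq1$, these are
  all the cores, by \eqref{eq:previous-level}. If $i=0$ and $c\notin\mathcal B$,
  then $c$ has a prime factor $p>Z^2$. This prime was adjoined in a step
  $(a,g,p)$, and so $gp\mid c$. By Lemma~\ref{lem:steps} with $h=1$, such cores
  contribute at most
  \[
    \sum_{\substack{\text{steps }(a,g,p)\\ p>Z^2}}\frac{1+\log d}{gp}
    \leq Z^{-5/3+o(1)}.
  \]
  The second bound follows from the first, since $\mathcal N\subseteq[1,d]$ and
  $Z\leq d^{o(1)}$.
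\end{proof}

\section{The structural lemma for the cores}\label{sec:structure}

By \ref{F2}, at most $M/g$ classes lie over $(a,g)$. The next lemma saves a
factor of about $p/Z$ for those with an outer prime $p$ that does not fit into
the core.

\begin{lem}\label{lem:key}
  Let $a\pmod g$ be a class, let $p\leq d/g$ be a prime, and let $j\geq1$. At any
  time in the procedure, at most $2Zd/(gp)$ of the remaining classes $x$ of level
  $i$ lie over $(a,g)$ and satisfy
  \[
    p\nmid c_x,\qquad p^j\mid m_x,\qquad c_xp^j>d.
  \]
\end{lem}

\begin{proof}
  If $gp^j>d$, there is at most one such class by \ref{F1}. So suppose that
  $\Delta=d/(gp^j)\geq1$, and let $x$ be one of the classes being counted. Then
  $c_x/g>\Delta$. List the prime factors of $c_x/g$ with multiplicity, beginning
  with those up to $Z$ and continuing in the order in which they were adjoined.
  Let $wq$ be the first partial product exceeding $\Delta$, where $q$ is its last
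  prime and $w\leq\Delta$. The number $gp^jwq$ exceeds $d$ and divides $m_x$. By
  \ref{F1}, the pair $(w,q)$ determines $x$.

  There are at most $Z\Delta$ pairs with $q\leq Z$. If $q>Z$, then $q$ was
  adjoined to the core of $x$ in some step $(b,h,q)$. By our ordering, the core
  just before that step divides $gw$. Thus $h\mid gw$. With $e=\gcd(g,h)$, we
  obtain
  \[
    \frac he\Bigm|w\qquad\text{and}\qquad b\equiv a_x\equiv a\pmod e.
  \]
  The step therefore determines $q$ and leaves at most $\Delta e/h$ choices for
  $w$. For each $e\mid g$, we sum over the steps using Lemma~\ref{lem:steps} for
  the class $a\pmod e$. As $g$ divides a core, \eqref{eq:tau} shows that the
  number of pairs with $q>Z$ is at most
  \[
    \Delta\,\tau(g)Z^{1/3}\log d\leq Z\Delta.
  \]
  The total is at most $2Z\Delta\leq2Zd/(gp)$.
\end{proof}

\begin{cor}\label{cor:deleted}
  At most $dL^{-1/38}$ classes are deleted, over all levels together.
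\end{cor}

\begin{proof}
  Suppose that $x$ is deleted in a step $(a,g,p)$ at level $i$. Then $c_xp^j>d$,
  where $j=v_p(m_x)$, and $j\leq\log d$ because $m_x\mid Q$. By \ref{F1}, the
  triple $(c_x,p,j)$ determines $x$. So the steps with $p\leq Z^{3/2}$ delete at
  most
  \[
    |\mathcal N|Z^{3/2}\log d\leq dZ^{-1/6+o(1)}
  \]
  classes. By Lemmas~\ref{lem:key} and~\ref{lem:steps}, the other steps delete
  at most
  \[
    \sum_{\substack{\text{steps }(a,g,p)\\ p>Z^{3/2}}}\frac{2Zd\log d}{gp}
    \leq dZ^{-1/6+o(1)}
  \]
  classes. Including the initial deletions, the total over all levels is at most
  $d\sum_iZ_i^{-0.16}\ll dL^{-2/75}$, and $2/75>1/38$.
\end{proof}

For outer primes that do fit into the core, we use the counting argument of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}.

\begin{lem}\label{lem:incidence}
  Let $\ell\geq1$, and let $(S_p)_{p\in\mathcal Q}$ be a finite family of subsets
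  of a set of size $N$, any $\ell+1$ of which have at most one common element.
  Put $U=N^{\ell/(\ell+1)}$. Then
  \begin{equation}\label{eq:first-moment}
    \sum_p|S_p|\leq\ell N+|\mathcal Q|U.
  \end{equation}
  If also $|S_p|\leq B$ for all $p$, then
  \begin{equation}\label{eq:second-moment}
    \sum_p|S_p|^2\leq2\ell BN+
    \min\Bigl\{4|\mathcal Q|U^2,\ 2U\sum_p|S_p|\Bigr\}.
  \end{equation}
\end{lem}

\begin{proof}
  Let $r_x$ be the number of sets containing $x$. Counting ordered
  $(\ell+1)$-tuples of distinct indices gives
  $\sum_x\max(r_x-\ell,0)^{\ell+1}\leq|\mathcal Q|^{\ell+1}$. H\"older's
  inequality now gives \eqref{eq:first-moment}. Applying
  \eqref{eq:first-moment} to the sets with $|S_p|\geq2U$, we see that their sizes
  sum to at most $2\ell N$. These sets account for the first term in
  \eqref{eq:second-moment}, and the other sets for the second.
\end{proof}

Call a prime \emph{rare} if it exceeds $d^{3/4}$ and divides $m_x$ for fewer
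than $Md^{-1/3}$ classes $x\in\mathcal A$.

\begin{lem}\label{lem:rare}
  No core is divisible by a rare prime. At most $2d^{3/4}$ primes are not rare.
\end{lem}

\begin{proof}
  The initial cores have no prime factor above $d^{3/4}$. A step $(a,g,p)$ with
  $p>d^{3/4}$ has $g<d^{1/4}$, so it involves more than $Md^{-1/3}$ classes.
  Hence $p$ is not rare.

  Let $\mathcal Q$ be the set of primes above $d^{3/4}$ that are not rare. By
  \ref{F1}, we may apply \eqref{eq:first-moment} with $\ell=1$ to the sets
  $\{x\in\mathcal A:p\mid m_x\}$. This gives
  $|\mathcal Q|Md^{-1/3}\leq M+|\mathcal Q|\sqrt M$. Since $M\geq d$, we get
  $|\mathcal Q|\leq2d^{1/3}$.
\end{proof}

\section{Fourier positivity and the upper bound}\label{sec:fourier}

From now on, $x$ and $y$ range over the classes of all levels that were not
deleted, and $c_x$ denotes the final core. Let $k'$ be the number of these
classes, and let $k_0$ be the number of them with $c_x\leq d^{1/5}$.

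For real functions on $\ZZ/Q\ZZ$, write $\langle u,v\rangle=\EE_z\,u(z)v(z)$,
where $\EE_z$ is the average over $z$, and let $\|\cdot\|$ be the corresponding
norm. The Ramanujan sums
\[
  r_q(z)=\sum_{\substack{1\leq b\leq q\\ \gcd(b,q)=1}}e^{2\pi ibz/q}
\]
satisfy $\sum_{q\mid c}r_q(z)=c\,\mathbf 1_{c\mid z}$. Define
\[
  \psi_x(z)=c_x\mathbf 1_{c_x\mid z-a_x}=\sum_{q\mid c_x}r_q(z-a_x),
  \qquad
  \psi_{x,p}(z)=\sum_{\substack{q\mid c_x\\ q\leq d/p}}r_q(z-a_x),
\]
and
\[
  G(x,y)=\gcd(c_x,c_y)\,\mathbf 1_{\gcd(c_x,c_y)\mid a_x-a_y}.
\]

\begin{lem}\label{lem:inner}
  We have $\langle\psi_x,\psi_y\rangle=G(x,y)$. If $x\neq y$, and $p$ is outer for
  $x$ and divides $m_y$, then $\gcd(c_x,c_y)\leq d/p$ and
  \[
    \langle\psi_{x,p},\psi_y\rangle=\langle\psi_{x,p},\psi_{y,p}\rangle=G(x,y).
  \]
\end{lem}

\begin{proof}
  By orthogonality of characters, the inner product of $r_q(\cdot-a)$ and
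  $r_{q'}(\cdot-a')$ is $r_q(a-a')$ if $q=q'$, and is zero otherwise. This gives
  the first claim. In the second, $p\gcd(c_x,c_y)$ divides both $m_x$ and $m_y$,
  so it is at most $d$. The truncation therefore removes no common divisor of
  $c_x$ and $c_y$.
\end{proof}

For a set $I$ of pairs $(x,p)$ with $p$ outer for $x$, define its \emph{energy}
by
\[
  E(I)=\sum_p\Bigl\|\sum_{x:(x,p)\in I}\psi_{x,p}\Bigr\|^2.
\]
By the triangle inequality, $E^{1/2}$ is subadditive on disjoint unions. We
divide all such pairs into four sets:
\begin{align*}
  I_1&:\quad c_xp>d;\\
  I_2&:\quad c_xp\leq d,\quad c_x>d^{1/5};\\
  I_3&:\quad c_xp\leq d,\quad c_x\leq d^{1/5},\quad p\text{ is not rare};\\
  I_4&:\quad c_xp\leq d,\quad c_x\leq d^{1/5},\quad p\text{ is rare}.
\end{align*}
Put $I'=I_1\cup I_2\cup I_3$.

\begin{lem}\label{lem:small-energy}
  We have $E(I')^{1/2}\leq ML^{-1/38}$.
\end{lem}

\begin{proof}
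  Fix a level $i$, with $Z$, $\Lambda$ and $\mathcal N$ as before. Let $I$ be the
  part of one of $I_1,I_2,I_3$ in which $x$ has level $i$. We will show that
  \begin{equation}\label{eq:level-energy}
    E(I)\leq\Lambda M^2Z^{-1/3+o(1)}.
  \end{equation}
  The right side is at most $M^2Z^{-0.32}$. It then follows that
  $E(I')^{1/2}\leq3M\sum_iZ_i^{-0.16}\ll ML^{-2/75}$, which proves the lemma.

  Let $N(a,g)$ be the number of classes of level $i$ lying over $(a,g)$, and let
  $S_p(a,g)$ be the set of those with $(x,p)\in I$. By \ref{F2} and
  \eqref{eq:tau},
  \begin{equation}\label{eq:mass}
    N(a,g)\leq\frac Mg,
    \qquad
    \sum_{g\leq d}\ \sum_{a\bmod g}N(a,g)\leq\Lambda M.
  \end{equation}
  Expand the squares in $E(I)$. Use Lemma~\ref{lem:inner} off the diagonal, and
  the bound $\|\psi_{x,p}\|^2\leq\sum_{g\mid c_x,\ g\leq d/p}g$ on it. This gives
  \begin{equation}\label{eq:expanded}
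    E(I)\leq\sum_{g\leq d}\ \sum_{a\bmod g}g\sum_{Z<p\leq d/g}|S_p(a,g)|^2.
  \end{equation}

  \emph{The case $I\subseteq I_1$.} Lemma~\ref{lem:key} with $j=1$ gives
  $|S_p(a,g)|\leq2Zd/(gp)$. For fixed $p$, the classes with $(x,p)\in I$ have
  distinct cores, by \ref{F1}. Hence, by Lemma~\ref{lem:sparse},
  \[
    E(I)\leq2Zd\sum_{(x,p)\in I}\frac{\tau(c_x)}p
    \leq2Zd\Lambda|\mathcal N|\sum_{p\leq d}\frac1p
    \leq\Lambda d^2Z^{-2/3+o(1)}.
  \]

  In the other two cases, fix $(a,g)$ and write $N=N(a,g)$, $S_p=S_p(a,g)$ and
  $D=d/g$. By \eqref{eq:unpopular}, we have $|S_p|\leq B:=Z^{-1/3}M/g$. If some
  distinct primes have product exceeding $D$, then by \ref{F1} the corresponding
  sets $S_p$ have at most one common element.

  \emph{The primes $p\leq\sqrt D$.} Consider those in $(P,2P]$, where
  $P=2^jZ<\sqrt D$ and $j\geq0$. Define $\ell$ by $P^\ell\leq D<P^{\ell+1}$, so
  that $2\leq\ell\leq\log d$. Since $M/g\geq P^\ell$,
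  \[
    N^{2\ell/(\ell+1)}\leq N\Bigl(\frac Mg\Bigr)^{1-2/(\ell+1)}
    \leq N\frac MgP^{-4/3}.
  \]
  So \eqref{eq:second-moment} gives $\sum_p|S_p|^2\ll BN\log d$ on this range.
  There are $O(\log d)$ ranges. By \eqref{eq:mass}, their total contribution to
  \eqref{eq:expanded} is $O(\Lambda M^2Z^{-1/3}\log^2d)$.

  \emph{The primes $\sqrt D<p\leq D$.} Apply \eqref{eq:second-moment} with
  $\ell=1$. The term $2BN$ contributes $O(\Lambda M^2Z^{-1/3})$ to
  \eqref{eq:expanded}. It remains to bound the contribution of the minimum.

  If $I\subseteq I_3$, only $g\leq d^{1/5}$ occurs, and by Lemma~\ref{lem:rare}
  at most $2d^{3/4}$ primes occur. The first term of the minimum then contributes
  $O(\Lambda Md^{19/20})$. This is acceptable because $Z\leq d^{o(1)}$.

  If $I\subseteq I_2$, we use the second term of the minimum. A pair $(x,p)$
  appears for at most $\Lambda$ choices of $(a,g)$, each time with weight
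  $2g\sqrt N\leq2\sqrt{Mc_x}$. It appears only if $\sqrt{d/c_x}<p\leq d/c_x$, and
  then $c_x\leq d/Z$. Let $N_c$ be the number of classes of level $i$ with core
  $c$. By \ref{F1} and \eqref{eq:first-moment}, at most $N_c+(d/c)\sqrt{N_c}$ such
  pairs have $c_x=c$. By Cauchy--Schwarz and Lemma~\ref{lem:sparse}, the
  contribution is at most
  \[
    2\Lambda\sqrt M\sum_{\substack{c\in\mathcal N\\ d^{1/5}<c\leq d/Z}}
    \Bigl(N_c\sqrt c+d\sqrt{N_c/c}\Bigr)
    \leq2\Lambda M^2\bigl(Z^{-1/2}+Z^{-5/6+o(1)}\bigr).
  \]
  This proves \eqref{eq:level-energy}.
\end{proof}

For $I_4$ we save only a logarithm, but the bound is proportional to $k_0$.

\begin{lem}\label{lem:rare-energy}
  We have $E(I_4)\ll k_0M/\log d$.
\end{lem}

\begin{proof}
  For $(x,p)\in I_4$ we have $\psi_{x,p}=\psi_x$. Fix $z\in\ZZ/Q\ZZ$. For
  $1\leq2^j\leq d^{1/5}$, consider the classes with
  \[
    c_x\leq d^{1/5},\qquad2^j\leq c_x<2^{j+1},\qquad z\equiv a_x\pmod{c_x}.
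  \]
  Let $N_j$ be their number, and let $S_{j,p}$ be the set of those with
  $(x,p)\in I_4$. This set has at most $Md^{-1/3}$ elements, and it is empty
  unless $p$ is rare and $p\leq d/2^j$. Two rare primes have product exceeding
  $d$. So, for $2^j\leq2^h\leq d^{1/5}$, inequality \eqref{eq:second-moment} with
  $\ell=1$ gives
  \[
    \sum_{p\leq d/2^h}|S_{j,p}|^2
    \leq2Md^{-1/3}N_j+4\pi(d/2^h)N_j\ll\frac{MN_j}{2^h\log d}.
  \]
  By Cauchy--Schwarz, $\sum_p|S_{j,p}||S_{h,p}|\ll M\sqrt{N_jN_h}/(2^h\log d)$.
  Therefore
  \begin{align*}
    \sum_p\Bigl(\sum_{x:(x,p)\in I_4}\psi_x(z)\Bigr)^2
    &\ll\sum_{j\leq h}2^{j+h}\sum_p|S_{j,p}||S_{h,p}|\\
    &\ll\frac M{\log d}\sum_{j\leq h}2^{(j-h)/2}\sqrt{2^jN_j\cdot2^hN_h}\\
    &\ll\frac M{\log d}\sum_j2^jN_j
    \leq\frac M{\log d}\sum_{x:c_x\leq d^{1/5}}\psi_x(z).
  \end{align*}
  Each $\psi_x$ has mean $1$, so averaging over $z$ proves the lemma.
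\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
  Let $\Psi=\sum_x\psi_x$. Its mean is $k'$, so
  \begin{equation}\label{eq:positivity}
    (k')^2\leq\|\Psi\|^2=\sum_xc_x+\sum_{x\neq y}G(x,y).
  \end{equation}
  This is the positivity inequality of Fornal and Sun~\cite[Section~5]{fs},
  applied to our cores. The diagonal satisfies $\sum_xc_x\leq dk-dk_0/2$.

  Suppose that $x\neq y$ and $G(x,y)\neq0$. As $x$ and $y$ are disjoint,
  \eqref{eq:crt} shows that $\gcd(m_x,m_y)\neq\gcd(c_x,c_y)$. A core contains the
  full power of each of its primes. Hence some prime $p$ divides both moduli and
  is outer for at least one of $x$ and $y$.

  By Lemma~\ref{lem:inner}, the pairs having a common outer prime contribute at
  most $E(I'\cup I_4)\leq2E(I')+2E(I_4)$ to \eqref{eq:positivity}. If instead $p$
  is outer for $x$ and divides $c_y$, then $p$ is not rare by
  Lemma~\ref{lem:rare}, so $(x,p)\in I'$. Put $\Psi_p=\sum_{y:p\mid c_y}\psi_y$.
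  Since $G\geq0$ and a core has $O(\log d)$ prime factors,
  $\sum_p\|\Psi_p\|^2\ll\|\Psi\|^2\log d$. By Lemma~\ref{lem:inner} and
  Cauchy--Schwarz, the pairs of this second kind contribute at most
  \[
    2\sum_p\Bigl\langle\sum_{x:(x,p)\in I'}\psi_{x,p},\ \Psi_p\Bigr\rangle
    \ll E(I')^{1/2}\|\Psi\|\sqrt{\log d}.
  \]
  Lemmas~\ref{lem:small-energy} and~\ref{lem:rare-energy} now give, with an
  absolute constant $C$,
  \[
    \|\Psi\|^2\leq dk+k_0\Bigl(\frac{CM}{\log d}-\frac d2\Bigr)
    +O\bigl(M(M+\|\Psi\|)L^{-1/38}\sqrt{\log d}\bigr).
  \]
  In particular $\|\Psi\|\leq2M$. Corollary~\ref{cor:deleted} gives
  $k^2\leq(k')^2+2M^2L^{-1/38}$. Thus, for all $d$ beyond an absolute constant,
  \begin{equation}\label{eq:final}
    k^2\leq dk+k_0\Bigl(\frac{CM}{\log d}-\frac d2\Bigr)+M^2L^{-1/39}.
  \end{equation}

  We use \eqref{eq:final} twice. Suppose first that $d$ is large and that
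  $F(d)/d\geq F(D)/D$ for all $D\leq d$. Then $M=k$, and \eqref{eq:final} gives
  $k^2\leq dk+k^2/2$, that is, $F(d)\leq2d$. It follows that the sequence
  $F(D)/D$ is bounded, so $M\ll d$ for every $d$.

  For every large $d$, the coefficient of $k_0$ in \eqref{eq:final} is therefore
  negative. Dividing by $k\geq d$, we obtain $k\leq d+O(dL^{-1/39})$, and the
  proposition follows.
\end{proof}

\section{A grid construction and the lower bound}\label{sec:construction}

We first prove that $F(D)>D$ for certain factorials $D$. For the later argument
it is important that the gain exceeds every fixed power of the logarithm of the
largest modulus.

\begin{lem}\label{lem:grid}
  Let $T$ be a sufficiently large integer, let $V$ be the product of the odd
  primes up to $T$, and let $D=(T^6)!$. There are $D+V$ pairwise disjoint residue
  classes whose moduli are at most $\exp(T^8)$ and have pairwise gcds at most
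  $D$.
\end{lem}

\begin{proof}
  Choose distinct primes $h_{p,j}\in(T,T^3]$, one for each prime $p\mid V$ and
  each $j\in\ZZ/p\ZZ$. This is possible, since at most $T^2$ are needed. For
  $u\in\ZZ/V\ZZ$, put
  \[
    h_u=\prod_{p\mid V}h_{p,\,u\bmod p},\qquad t_u=Vh_u,\qquad
    \rho_u=\frac D{t_u}-1.
  \]
  The numbers $t_u$ are distinct, squarefree and at most $T^{4T}$. Their prime
  factors divide $D$ at least twice. So $D/t_u$ is divisible by every prime up to
  $T^6$, and $\rho_u$ is divisible by none of these primes.

  Let $u\neq v$. Since $t_u\rho_u=D-t_u$, the number $\gcd(\rho_u,\rho_v)$ divides
  $t_u-t_v$. It is coprime to $t_u$, so it divides the nonzero integer
  $(t_u-t_v)/\gcd(t_u,t_v)$. If $u$ and $v$ differ modulo at most two of the
  primes dividing $V$, this integer has absolute value below $T^6$. Hence
  \begin{equation}\label{eq:rho}
    \gcd(\rho_u,\rho_v)
    \begin{cases}
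      =1,&\text{if $u,v$ differ modulo at most two primes,}\\
      \leq T^{4T},&\text{in general.}
    \end{cases}
  \end{equation}

  \emph{Ordinary classes.} Inside each class $u\pmod V$, take all classes modulo
  $D$ whose elements are not divisible by $h_u$. Take also all classes modulo
  $t_u\rho_u$ inside it whose elements are divisible by $h_u$ but not by
  $\rho_u$. Their number is
  \[
    \Bigl(\frac DV-\frac D{t_u}\Bigr)+(\rho_u-1)=\frac DV-2.
  \]
  Altogether we have $D-2V$ disjoint classes, each of modulus at most $D$. In
  $u\pmod V$, they leave the multiples of $h_u\rho_u$ uncovered.

  \emph{Classes attached to lines.} For $p\mid V$, let $e_p$ be the largest power
  of $2$ not exceeding $p^2$. Then $\sum_p1/e_p<2\sum_{n\geq3}n^{-2}<1$. Working
  in increasing order of $p$, we can therefore choose pairwise disjoint classes
  $b_p\pmod{e_p}$.

  A \emph{line in direction $p$} is a residue class modulo $V/p$, viewed as a set
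  of $p$ points of $\ZZ/V\ZZ$. For such a line $\ell$, let $A_\ell$ be the set of
  integers $z$ such that
  \[
    z\equiv b_p\pmod{e_p},\qquad z\bmod V\in\ell,\qquad
    h_u\rho_u\mid z\quad\text{for all }u\in\ell.
  \]
  This is a residue class with modulus
  \begin{equation}\label{eq:line-modulus}
    m_\ell=e_p\cdot\frac Vp\cdot\lcm(h_u:u\in\ell)\cdot\lcm(\rho_u:u\in\ell),
  \end{equation}
  because the four factors involve primes from four disjoint ranges. We have
  $m_\ell\leq T^2D^T\leq\exp(T^8)$. Each $A_\ell$ lies in the set left uncovered
  by the ordinary classes. Distinct lines in the same direction are disjoint, and
  classes attached to different directions are separated by the conditions
  $z\equiv b_p\pmod{e_p}$. So all our classes are pairwise disjoint. For large
  $T$, their number is
  \[
    D-2V+V\sum_{p\mid V}\frac1p\geq D+V.
  \]

  It remains to bound $\gcd(m_\ell,m_{\ell'})$ for $\ell\neq\ell'$. Suppose that
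  the lines meet. Then they have different directions $p,p'$ and exactly one
  common point $u$. By \eqref{eq:rho}, the numbers $\rho_v$ with
  $v\in\ell\cup\ell'$ are pairwise coprime. Comparing the four factors in
  \eqref{eq:line-modulus}, we find
  \[
    \gcd(m_\ell,m_{\ell'})=\min(e_p,e_{p'})\frac V{pp'}h_u\rho_u
    \leq t_u\rho_u<D.
  \]
  Suppose next that the lines do not meet. The first three factors in
  \eqref{eq:line-modulus} have product $T^{O(T)}$. By \eqref{eq:rho}, the gcd of
  the fourth factors is at most $T^{4T^3}$. Hence
  $\gcd(m_\ell,m_{\ell'})\leq T^{O(T^3)}<D$.
\end{proof}

Now let $d$ be large and $L=L(d)$. Take $T=\lfloor(\log d)^{1/20}\rfloor$, let
$V$ and $D$ be as in Lemma~\ref{lem:grid}, and put $H=\exp(T^8)$. Then
\[
  D\leq H=L^{o(1)}\qquad\text{and}\qquad V\geq e^{T/2}.
\]
The next lemma makes room for many copies of the above family. It adapts the
chain of primes used in~\cite{es,croot,bfv}. The additional requirement is that
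the complement of the chosen classes be a union of few classes.

\begin{lem}\label{lem:partition}
  There is a partition of $\ZZ$ into $J$ residue classes, $n$ of which are
  marked, such that
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $n\geq dL^{-1+o(1)}$ and $J\leq nV/2$;
    \item the modulus $t$ of each marked class satisfies $\lfloor d/t\rfloor=D$;
    \item the moduli of any two marked classes have gcd at most $d/H^2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Fix $0<\varepsilon<1$. In this proof $o(1)$ may depend on $\varepsilon$. Put
  \[
    \xi=\frac1{10D},\qquad Y=e^{T/4},\qquad\lambda=\sqrt{\log d},\qquad
    P_i=L^{1+\varepsilon}\lambda^{1-i}\quad(i\geq1).
  \]

  \emph{Labels.} Let $r$ be the least integer with $Y^r\geq L^{1+2\varepsilon}$.
  Then $r\leq(\log d)^{9/20+o(1)}$ and $Y^r=L^{1+2\varepsilon+o(1)}$. The number
  of products of $r$ distinct primes up to $Y$ is at least
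  \[
    (\pi(Y)/r)^r\geq Y^r(\log d)^{-r}=L^{1+2\varepsilon+o(1)}.
  \]
  The range $[1,Y^r]$ is covered by $L^{o(1)}$ intervals $[R,(1+\xi)R]$ with
  $1\leq R\leq Y^r$. Fix one that contains $L^{1+2\varepsilon+o(1)}$ of these
  products. If $w,w'$ lie in it and $\gcd(w,w')>R/H^2$, then $w'/w$ is a ratio of
  two positive integers not exceeding $2H^2$. Each $w$ thus excludes at most
  $4H^4=L^{o(1)}$ values $w'$. Choosing greedily, we obtain at least $2P_1$
  products in the interval with pairwise gcds at most $R/H^2$. We call them
  \emph{labels}.

  \emph{Primes.} Put $X_i=d/(DR\,2^iP_1\cdots P_i)$. If $P_i=L^\gamma\geq1$, then
  summing the arithmetic progression $\log P_1,\ldots,\log P_i$ gives
  \begin{equation}\label{eq:X}
    \log X_i=(\gamma^2-2\varepsilon-\varepsilon^2+o(1))\log d.
  \end{equation}
  Let $K$ be the least index with $X_K<P_K^3$. By \eqref{eq:X}, it exists and
  satisfies $K\geq2$ and $P_K\geq L^\varepsilon$. Minimality gives
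  $X_K=X_{K-1}/(2P_K)\geq P_K^2/2$. Thus $\log X_K=o(\log d)$, and \eqref{eq:X}
  shows that $P_K=L^{\sqrt{2\varepsilon+\varepsilon^2}+o(1)}$. In particular,
  \[
    P_K^2/2\leq X_K\leq L^{6\sqrt\varepsilon}.
  \]

  For $i\leq K$, let $\mathcal P_i$ be the set of primes in $(P_i,2P_i]$. These
  sets are disjoint, and their elements exceed both $Y$ and $H^2$. By the prime
  number theorem,
  \begin{equation}\label{eq:prime-count}
    \frac{P_i}{2\log P_1}\leq|\mathcal P_i|\leq\frac{P_i}\lambda=P_{i+1}.
  \end{equation}
  We have $4\log P_1=\lambda^{1+o(1)}$ and $\lambda^K\leq P_1$. Hence
  \begin{equation}\label{eq:Pi}
    \Pi:=\prod_{i=1}^K|\mathcal P_i|\geq\frac d{DRX_K(4\log P_1)^K}
    \geq\frac d{P_1}L^{-1-2\varepsilon-6\sqrt\varepsilon-o(1)}.
  \end{equation}
  By the pigeonhole principle, there are a number $S$ between $P_1\cdots P_K$ and
  $2^KP_1\cdots P_K$, and a set
  $\mathcal S\subseteq\mathcal P_1\times\cdots\times\mathcal P_K$ of size at least
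  $\Pi L^{-o(1)}$, such that $p_1\cdots p_K\in[S,(1+\xi)S]$ on $\mathcal S$. Let
  \[
    n_0=\Bigl\lfloor\frac d{DRS(1+\xi)^2}\Bigr\rfloor.
  \]
  Then $X_K/2\leq n_0\leq2^KX_K$, and so
  $\max(|\mathcal P_K|,1/\xi)\leq n_0\leq\Pi$.

  \emph{The partition.} To \emph{split} a class modulo $t$ by $q$ means to replace
  it by the $q$ classes modulo $tq$ that it contains. Split $\ZZ$ by $n_0$, and
  attach a different one of the resulting classes to each $p_K\in\mathcal P_K$.
  For $i=K,\ldots,2$, split the class attached to each tuple $(p_i,\ldots,p_K)$ by
  $p_i$, and attach a different piece to each extension $(p_{i-1},\ldots,p_K)$.
  There are enough pieces by \eqref{eq:prime-count}. Also by
  \eqref{eq:prime-count}, the number of classes so far is at most
  \[
    n_0+\sum_{i=2}^K2P_i\prod_{j=i}^K|\mathcal P_j|
    \leq\Pi+4K\Pi\log P_1=\Pi L^{o(1)}.
  \]

  For each tuple in $\mathcal S$, split its class by $p_1$ and give the $p_1$
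  pieces distinct labels. Split a piece with label $w$ by the first prime factor
  of $w$, split one of the new pieces by the second prime factor, and so on. Mark
  one of the pieces created by the last split. Each labelled piece is thereby
  divided into at most $rY$ classes, and its marked class has modulus
  \[
    t=n_0p_1\cdots p_Kw.
  \]

  We have $n\geq P_1|\mathcal S|\geq P_1\Pi L^{-o(1)}$. By \eqref{eq:Pi}, this is
  at least $dL^{-1-2\varepsilon-6\sqrt\varepsilon-o(1)}$. Moreover,
  \[
    J\leq\Pi L^{o(1)}+nrY\leq2nrY\leq nV/2.
  \]
  As $\varepsilon$ is arbitrary, (a) follows. Since $n_0\geq1/\xi$, we have
  $D\leq d/t\leq D(1+\xi)^3<D+1$, which is (b).

  Finally, let $t'=n_0p_1'\cdots p_K'w'$ be the modulus of another marked class.
  If $p_i\neq p_i'$ for some $i$, then $\gcd(t,t')\leq t/p_i$. Otherwise
  $w\neq w'$ and $\gcd(t,t')=t\gcd(w,w')/w$. In both cases
  $\gcd(t,t')\leq t/H^2\leq d/H^2$, which is (c).
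\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
  Start from the partition in Lemma~\ref{lem:partition}. Split each unmarked
  class of modulus $t\leq d$ by $\lfloor d/t\rfloor$, and discard the unmarked
  classes of larger modulus. Replace each marked class $a\pmod t$ by the classes
  $a+tb\pmod{tm}$, where $b\pmod m$ runs over the $D+V$ classes of
  Lemma~\ref{lem:grid}. The resulting classes are pairwise disjoint.

  Those coming from unmarked classes have modulus at most $d$. Two coming from
  the same marked class have moduli with gcd at most $tD\leq d$. For two coming
  from different marked classes,
  \[
    \gcd(tm,t'm')\leq mm'\gcd(t,t')\leq d.
  \]
  The reciprocals of the moduli in the partition sum to $1$. Summing over the
  classes of the partition, we conclude that
  \[
    F(d)\geq\sum\Bigl\lfloor\frac dt\Bigr\rfloor+nV\geq d-J+nV
    \geq d+dL^{-1+o(1)}.\qedhere
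  \]
\end{proof}

\end{document}
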